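\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorema}{Main theorem}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\IN}{\operatorname{in}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\adeg}{\operatorname{adeg}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

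\title{An elementary proof of a criterion for sequential Cohen-Macaulayness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a homogeneous submodule of a finitely generated graded free module $F$ over a polynomial ring. Caviglia and De Stefani proved that $F/U$ is sequentially Cohen-Macaulay exactly when it has the same arithmetic degree as $F/\gin_{revlex}(U)$, as conjectured by Lu and Yu. In this note we give a short proof, whose key step is unique factorization of polynomials.
\end{abstract}

\maketitle

\section{Introduction}
The notion of sequentially Cohen-Macaulay module is due to Stanley \cite{Stanley} and Schenzel \cite{Schenzel}, and we use it in Schenzel's form. Let $S=k[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field, and $M$ be a finitely generated $\ZZ$-graded $S$-module. Write $\delta_r(M)$ for the largest submodule of $M$ of dimension at most $r$, with $\delta_{-1}(M)=0$, and set
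\[
C_r(M)=\delta_r(M)/\delta_{r-1}(M) \quad \text{ for } r=0,\ldots,n.
\]
Every non-zero submodule of $C_r(M)$ has dimension $r$. One calls $M$ sequentially Cohen-Macaulay if each $C_r(M)$ is zero or Cohen-Macaulay.

Herzog and Sbarra showed that generic initial modules detect this property. Below, $F$ is a finitely generated graded free $S$-module, $U\subseteq F$ is a homogeneous submodule, and $\HF(-)$ is the Hilbert function.

\begin{theorem}[\cite{HerzogSbarra}] \label{HS}
Sequential Cohen-Macaulayness of $F/U$ is equivalent to the condition that $\Ext^i_S(F/U,S)$ and $\Ext^i_S(F/\gin_{revlex}(U),S)$ have the same Hilbert function for every $i$.
\end{theorem}

Lu and Yu \cite{LY} conjectured that it is enough to compare a single integer, the arithmetic degree of Bayer and Mumford \cite{BM}. For a graded module $N$ of dimension at most $r$, let $\e_r(N)$ be the multiplicity of $N$ if $\dim(N)=r$, and zero otherwise.

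\begin{definition}
The arithmetic degree of $M$ is the sum $\adeg(M)$ of the integers $\adeg_r(M)=\e_r(\Ext^{n-r}_S(M,S))$, for $r=0,\ldots,n$.
\end{definition}

Equivalently, $\adeg_r(M)=\e_r(\delta_r(M))$; see Remark \ref{remark Ext}. The conjecture was settled by Caviglia and De Stefani.

\begin{theorema}[\cite{Criterion}]
The equality $\adeg(F/U)=\adeg(F/\gin_{revlex}(U))$ holds if and only if $F/U$ is sequentially Cohen-Macaulay.
\end{theorema}

Their proof is an induction on hyperplane sections, with a second induction on the cohomological index inside it. It uses upper semi-continuity, an intermediate partial revlex degeneration, exact sequences of $\Ext$ modules from \cite{CDS}, and a version of Sally's machine. The proof given here needs none of these. We lift monomials of the initial module to obtain a free submodule of $C_r(F/U)$ over the last $r$ variables. Equality of the arithmetic degrees says that the quotient has codimension at least two, and unique factorization then forces it to vanish. We obtain the full statement of \cite[Theorem 2.6]{Criterion}, in which general coordinates are replaced by a filter regular sequence of variables. In particular, Theorem \ref{HS} is reproved rather than used.

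The work closest to our approach is that of Goodarzi \cite[Propositions 13 and 16]{Goodarzi}, who showed that a standard graded algebra is sequentially Cohen-Macaulay precisely when its dimension filtration commutes with $\gin_{revlex}$. The comparison of the two filtrations below, and the implication (1) $\Rightarrow$ (2) of Theorem \ref{main}, follow his arguments. Our two lemmas are standard. The description of the monomial case in Lemma \ref{normalization} is essentially that of Herzog, Popescu and Vladoiu \cite{HPV}, and Lemma \ref{UFD} is an algebraic form of Hartogs' principle. Free modules over the last variables are also familiar from Rees decompositions (see \cite{Seiler}). Our contribution is to combine these tools to deduce that the two filtrations correspond from their multiplicities alone.

\section{Preliminaries and main result}
Let $\m=(x_1,\ldots,x_n)$. For $r=0,\ldots,n$ we denote by $\xx_r$ the sequence $x_n,x_{n-1},\ldots,x_{n-r+1}$ of the last $r$ variables, and we set $A_r=k[\xx_r]$. By convention, the zero module has dimension $-1$ and every sequence is regular on it. We will use that, for a finitely generated module $N$ over a Noetherian local ring $R$,
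\begin{equation}\label{depth}
\depth(N)\leq \dim(R/\p) \quad\text{ for all } \p\in\Ass(N);
\end{equation}
see \cite[Proposition 1.2.13]{BrunsHerzog}.

We fix a homogeneous basis of $F$, and write $\IN(-)$ for initial monomials and initial submodules with respect to the revlex order on $F$ \cite[15.7]{Eisenbud}. Recall that $\HF(U)=\HF(\IN(U))$, and that the Hilbert function of a module determines its dimension and its multiplicity.

\begin{definition}
Homogeneous elements $f_1,\ldots,f_t\in\m$ form a filter regular sequence for $M$ if, for every $i$, multiplication by $f_i$ on $M/(f_1,\ldots,f_{i-1})M$ has kernel of finite length.
\end{definition}

\begin{remark}[Bayer and Stillman] \label{remark revlex}
The revlex order satisfies $\IN(U+x_nF)=\IN(U)+x_nF$ and $\IN(U:_Fx_n)=\IN(U):_Fx_n$ \cite[Proposition 15.12]{Eisenbud}. Applying this to one variable at a time, we see that for $0 \leq r<n$ the kernels of $x_{n-r}$ on $F/(U+(\xx_r)F)$ and on $F/(\IN(U)+(\xx_r)F)$ have the same Hilbert function. Hence each sequence $\xx_r$ is regular, or filter regular, for $F/U$ if and only if it is so for $F/\IN(U)$.
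\end{remark}

The next remark translates statements about $\Ext$ into statements about the dimension filtration.

\begin{remark} \label{remark Ext}
(a) We have $\adeg_r(M)=\e_r(\delta_r(M))$. Indeed, if $\p$ is a prime with $\dim(S/\p)=r$, then $\delta_r(M)_\p=H^0_{\p S_\p}(M_\p)$ has the same length as $\Ext^{n-r}_S(M,S)_\p$ by local duality. Now apply the associativity formula for multiplicities.

(b) If $M$ is sequentially Cohen-Macaulay, then $\HF(C_r(M))$ determines $\HF(\Ext^{n-r}_S(M,S))$ (cf. \cite[Proposition 1.3]{HerzogSbarra}). Indeed, $\Ext^i_S(C_s(M),S)=0$ for $i\ne n-s$, so the long exact sequences of the filtration give $\Ext^{n-r}_S(M,S)\cong\Ext^{n-r}_S(C_r(M),S)$. This module is resolved by the dual of the minimal free resolution of $C_r(M)$, so its Hilbert series is $(-1)^rt^{-n}\HS(C_r(M);t^{-1})$.
\end{remark}

\begin{lemma} \label{normalization}
Assume that $x_n,\ldots,x_1$ is a filter regular sequence for $M$, and let $0\leq r\leq n$.
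\begin{enumerate}
\item[(a)] $C_r(M)$ is a finitely generated torsion-free $A_r$-module. It is zero or Cohen-Macaulay if and only if it is free over $A_r$.
\item[(b)] If $M=F/V$ for a monomial submodule $V$, then the preimage $V_r\subseteq F$ of $\delta_r(M)$ is monomial, and $C_r(M)$ has an $A_r$-basis of monomials. In particular, $M$ is sequentially Cohen-Macaulay.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\p\in\Ass(M)$ with $\dim(S/\p)\leq r$. If a prime $\q\subsetneq\m$ contained $\p+(\xx_r)$, then $\xx_r$ would be regular on $M_\q$, and (\ref{depth}) would give $r\leq\dim(S_\q/\p S_\q)<r$. Thus $\p+(\xx_r)$ is $\m$-primary. It follows that $\delta_r(M)/(\xx_r)\delta_r(M)$ has finite length, so $C_r(M)$ is finitely generated over $A_r$ by graded Nakayama. Its $A_r$-torsion is an $S$-submodule of dimension less than $r$, hence zero. Finally, if $C_r(M) \ne 0$, then it is Cohen-Macaulay if and only if its system of parameters $\xx_r$ is a regular sequence, that is, if and only if it is free over $A_r$.

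(b) Since $V$ is a direct sum of shifted monomial ideals, we may assume that $F=S$. An associated prime $\p$ of dimension $s$ is generated by $n-s$ variables, and $\p+(\xx_s)$ is $\m$-primary, so $\p=(x_1,\ldots,x_{n-s})$. In a minimal monomial primary decomposition of $V$, the component of dimension $s$ is therefore generated by monomials in $x_1,\ldots,x_{n-s}$. Now $V_r$ is the intersection of the components of dimension greater than $r$ \cite[Proposition 2.2]{Schenzel}, so both $V_{r-1}$ and $V_r$ are generated by monomials in $x_1,\ldots,x_{n-r}$. The monomials in these variables which lie in $V_r\smallsetminus V_{r-1}$ form an $A_r$-basis of $V_r/V_{r-1}$.
\end{proof}

\begin{lemma} \label{UFD}
Let $r\geq 1$, let $C$ be a finitely generated torsion-free $A_r$-module, and let $P\subseteq C$ be a free submodule with $\dim(C/P)\leq r-2$. Then $C=P$.
\end{lemma}
\begin{proof}
The annihilator of $C/P$ lies in no prime of height one, so by prime avoidance it contains two non-zero polynomials $a,b$ with no common factor. Let $c\in C$. Then $ac$ and $bc$ lie in $P$, and $b(ac)=a(bc)$. By unique factorization, $a$ divides each coordinate of $ac$ with respect to a basis of $P$. Thus $ac\in aP$, and $c\in P$ because $C$ is torsion-free.
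\end{proof}

We can now prove the theorem of Caviglia and De Stefani in its general form.

\begin{theorem} \label{main}
If $x_n,\ldots,x_1$ is a filter regular sequence for $F/U$, then the following conditions are equivalent:
\begin{enumerate}
\item $F/U$ is sequentially Cohen-Macaulay;
\item $\HF(\Ext^{n-r}_S(F/U,S))=\HF(\Ext^{n-r}_S(F/\IN(U),S))$ for $r=0,\ldots,n$;
\item $\adeg(F/U)=\adeg(F/\IN(U))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $V=\IN(U)$. By Remark \ref{remark revlex}, Lemma \ref{normalization} applies to $F/V$ as well as to $F/U$. For $-1\leq r\leq n$, let $U_r$ and $V_r$ be the preimages in $F$ of $\delta_r(F/U)$ and $\delta_r(F/V)$. The submodule $\IN(U_r)/V$ of $F/V$ has the same Hilbert function as $U_r/U$, so its dimension is at most $r$. Therefore $\IN(U_r)\subseteq V_r$, and Remark \ref{remark Ext}(a) gives
\begin{equation} \label{difference}
\adeg_r(F/V)-\adeg_r(F/U)=\e_r(V_r/\IN(U_r))\geq 0 \quad\text{ for } r=0,\ldots,n.
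\end{equation}
(For ideals, the inequality is \cite[Theorem 2.3]{STV}.)

Suppose that (1) holds, and let $0\leq r<n$. For $s>r$ the module $C_s(F/U)$ is free over $A_s$, so $\xx_{r+1}$ is regular on it. These modules are the factors of a filtration of $F/U_r$. Hence $\xx_{r+1}$ is regular on $F/U_r$, and also on $F/\IN(U_r)$ by Remark \ref{remark revlex}. By (\ref{depth}), the latter has no non-zero submodule of dimension at most $r$. Thus $\IN(U_r)=V_r$, and this trivially holds for $r=-1$ and $r=n$ too. It follows that $\HF(C_r(F/U))=\HF(C_r(F/V))$ for all $r$. As $F/U$ and $F/V$ are both sequentially Cohen-Macaulay, Remark \ref{remark Ext}(b) gives (2).

Condition (2) implies (3) by the definition of arithmetic degree.

Suppose that (3) holds. By (\ref{difference}) we have
\begin{equation} \label{small}
\dim(V_r/\IN(U_r))\leq r-1 \quad\text{ for } r=0,\ldots,n.
\end{equation}
We show that, if $r\geq 1$ and $\IN(U_r)=V_r$, then $C=U_r/U_{r-1}$ is free over $A_r$ and $\IN(U_{r-1})=V_{r-1}$. Since $\IN(U_n)=F=V_n$ and $A_0=k$, it will follow that every $C_r(F/U)$ is free over $A_r$, which is (1).

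Let $u_1,\ldots,u_m$ be monomials which form an $A_r$-basis of $V_r/V_{r-1}$. As $\IN(U_r)=V_r$, there are homogeneous $f_i\in U_r$ with $\IN(f_i)=u_i$. Let $a_1,\ldots,a_m\in A_r$ be not all zero. The monomials $\IN(a_i)u_i$ with $a_i\ne0$ are distinct and lie outside $V_{r-1}$, and the largest of them is $\IN(\sum a_if_i)$. Since $\IN(U_{r-1})\subseteq V_{r-1}$, we get $\sum a_if_i\notin U_{r-1}$. So the classes of the $f_i$ are a basis of a free $A_r$-submodule $P\subseteq C$, and $\HF(P)=\HF(V_r/V_{r-1})$. Consequently
\[
\HF(C/P)=\HF(V_r/\IN(U_{r-1}))-\HF(V_r/V_{r-1})=\HF(V_{r-1}/\IN(U_{r-1})).
\]
By (\ref{small}) we have $\dim(C/P)\leq r-2$, so $C=P$ by Lemmas \ref{normalization}(a) and \ref{UFD}. The last display then gives $\IN(U_{r-1})=V_{r-1}$, as required.
\end{proof}

\begin{proof}[Proof of the Main theorem]
Extending the field preserves the dimension filtration, multiplicities and Cohen-Macaulayness, so we may assume that $k$ is infinite. After a general change of coordinates we have $\IN(U)=\gin_{revlex}(U)$, and $x_n,\ldots,x_1$ is filter regular for $F/U$ by prime avoidance. Now apply Theorem \ref{main}.
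\end{proof}

\begin{remark}
The proof also covers the partially sequentially Cohen-Macaulay modules of Sbarra and Strazzanti \cite{SbarraStrazzanti}. In the setting of Theorem \ref{main}, fix $0\leq i\leq n$. Then $C_r(F/U)$ is zero or Cohen-Macaulay for all $r>i$ if and only if $\adeg_r(F/U)=\adeg_r(F/\IN(U))$ for all $r\geq i$. Indeed, the proof that $\IN(U_r)=V_r$ in (1) $\Rightarrow$ (2) involves only the modules $C_s(F/U)$ with $s>r$, so (\ref{difference}) gives one direction. For the other, the step from $r$ to $r-1$ in (3) $\Rightarrow$ (1) uses (\ref{small}) only at the index $r-1$.
\end{remark}

\end{document}
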